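\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title[Two-sided and sharp bounds for magnitude]{Two-sided and sharp bounds for the magnitude of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meckes bounded the magnitude of a convex body in a hypermetric normed space by a weighted sum of its Holmes--Thompson intrinsic volumes. We prove that the same sum, evaluated at a smaller dilate of the body, is a lower bound. The dilation factor has the optimal order $1/n$ in general, and is an absolute constant in Euclidean space. We also show that balls are the only maximizers of magnitude among Euclidean convex bodies of given mean width. Meckes's conjectured criterion for finite magnitude turns out to be true in Hilbert space and false in $\ell_p$ for every $1\le p<2$. As an application we give a proof of the majorizing measure theorem.
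\end{abstract}

\maketitle

MSC class: 52A20; 46B20, 51F99, 52A40, 60G15

\section{Introduction}

Magnitude, introduced by Leinster \cite{Lei}, measures the effective size of a metric space; see \cite{LeMe} for a survey. It is known exactly for very few Euclidean convex bodies, so one would like to compare it with classical invariants. Upper bounds by intrinsic volumes were found in \cite{M20,M22}. In this paper we prove matching lower bounds, and we find the optimal form of one of the upper bounds.

A normed space is \textbf{hypermetric} if it embeds isometrically in $L_1$. The \textbf{magnitude} of a nonempty compact subset $X$ of such a space is given by
\[
\frac1{\Mag(X)}=\inf_{\nu(X)=1} I(\nu),\qquad I(\nu)=\iint e^{-\norm{x-y}}\,d\nu(x)\,d\nu(y),
\]
where $\nu$ ranges over finite signed measures on $X$.

Write $\K^n$ for the nonempty compact convex subsets of $\R^n$. If $E=(\R^n,\norm{\cdot})$ is hypermetric, then $\norm{x}=\int|\langle x,y\rangle|\,d\rho(y)$ for some positive measure $\rho$. The \textbf{Holmes--Thompson intrinsic volumes} of $K\in\K^n$ are $\mu_0(K)=1$ and
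\begin{equation}\label{E:HT}
\mu_m(K)=\frac{2^m}{m!}\int\vol_m(AK)\,d\rho(y_1)\cdots d\rho(y_m),
\end{equation}
where $A$ has rows $y_1,\dots,y_m$; see \cite{ScWi}, and \cite[Section 2]{M22} for the normalization. They depend neither on the choice of $\rho$ nor on the ambient space. If $K$ lies in an $m$-dimensional subspace with unit ball $B$, then $\mu_m(K)=\vol_m(K)\vol_m(B^\circ)$. In $\ell_2^n$ we have $\mu_m=\omega_mV_m$, where $V_m$ is the usual intrinsic volume and $\omega_m=\vol_m(B_2^m)$. Put
\[
\Phi(K)=\sum_{m=0}^n4^{-m}\mu_m(K).
\]
Meckes \cite[Theorem 1.2]{M22} proved that
\begin{equation}\label{E:Meckes}
\Mag(K)\le\Phi(K)\le e^{\mu_1(K)/4}.
\end{equation}

Our main result makes the first inequality two-sided. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{thm}\label{T:main}
Let $E=(\R^n,\norm{\cdot})$ be hypermetric and let $K\in\K^n$.
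\begin{enumerate}
\item We have $\Phi\bigl(\frac{1}{24\pi n}K\bigr)\le\Mag(K)\le\Phi(K)$. No factor larger than $\frac4{n+1}$ can replace $\frac1{24\pi n}$ for all $E$ and $K$.
\item If $E=\ell_2^n$, then
\[
\Phi(cK)\le\Mag(K)\le\Phi(K),
\]
where $c>0$ depends on neither $K$ nor $n$.
\end{enumerate}
\end{thm}

Part (2) is the substantial one. It says that intrinsic volumes determine the whole function $t\mapsto\Mag(tK)$ up to a universal change of scale. We do not determine the best $c$.

Our second result replaces the Euclidean bound $\Mag(K)\le e^{V_1(K)/2}$ in \eqref{E:Meckes} by the best possible bound in terms of $V_1(K)$ and $n$.

\begin{thm}\label{T:ball}
Let $K\subseteq\ell_2^n$ be nonempty, compact and convex, and let $B\subseteq\ell_2^n$ be a ball with $V_1(B)=V_1(K)$. Then $\Mag(K)\le\Mag(B)$, with equality only if $K$ is a translate of $B$.
\end{thm}

For example, when $n=3$ the formula of Barcel\'o and Carbery \cite{BaCa} for balls gives
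\[
\Mag(K)\le1+\tfrac12V_1(K)+\tfrac1{16}V_1(K)^2+\tfrac1{384}V_1(K)^3.
\]

We now turn to the two conjectures in \cite{M22}. For a compact convex $K\subseteq L_1$, let $\mu_1(K)$ be the supremum of $\mu_1$ over the finite-dimensional sections of $K$. Then $\mu_1(K)<\infty$ implies $\Mag(K)<\infty$ \cite[Corollary 1.4]{M22}, and Conjecture 1.5 of \cite{M22} asserts the converse. Theorem \ref{T:main}(2), applied to sections, proves this in Hilbert space.

\begin{cor}
A compact convex subset $K$ of a Hilbert space has finite magnitude if and only if $\mu_1(K)<\infty$.
\end{cor}

The conjecture fails in every other hypermetric $\ell_p$ space.

\begin{thm}\label{T:lp}
For each $1\le p<2$ there is a compact, convex, centrally symmetric $K\subseteq\ell_p$ with $\Mag(K)<\infty$ and $\mu_1(K)=\infty$.
\end{thm}

Conjecture 1.7 of \cite{M22} states that $\Mag(tK)$ has right derivative $\mu_1(K)/4$ at $t=0$. Pendyala \cite{Pen}, confirming a conjecture of Roff and Willerton \cite{RoWi}, showed that this derivative is the \textbf{maximal energy}
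\[
M(K)=\sup_{\nu(K)=1}\iint\norm{x-y}\,d\nu(x)\,d\nu(y).
\]
In Euclidean space, where $\mu_1/4=V_1/2$, the conjectured value is correct up to a constant factor, but is rarely exact.

\begin{cor}\label{T:energy}
For $K\in\K^n$ with the Euclidean metric, $cV_1(K)\le M(K)\le V_1(K)/2$. Equality holds on the right if and only if $K$ is a (possibly degenerate) ellipsoid.
\end{cor}

The value of $M$ was found for balls in \cite{HNW}, and for ellipsoids by Carando, Galicer and Pinasco \cite{CGP}. For the unit ball of $\ell_q^n$ with $q>2$, the bounds in \cite{CGP} leave a gap between the orders $n^{1/2}$ and $n^{1-1/q}$. Corollary \ref{T:energy} shows that the latter is correct.

Sections \ref{S:main} and \ref{S:ball} contain the proofs of Theorems \ref{T:main} and \ref{T:ball}, which are independent of each other. Section \ref{S:energy} proves Corollary \ref{T:energy}. In Section \ref{S:MMT} we derive the majorizing measure theorem, and Section \ref{S:lp} proves Theorem \ref{T:lp}.

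\section{Proof of Theorem \ref{T:main}}\label{S:main}

We begin with two elementary lemmas. The case $p=1$ of the second assertion below appears in \cite{Pen}.

\begin{lemma}\label{L:psd}
Let $X$ be a compact subset of a hypermetric normed space. Then $\Mag(kX)\le\Mag(X)^k$ for integers $k\ge1$. If $p\ge1$, $b\ge0$, and the kernel $b^p-\norm{x-y}^p$ is positive semidefinite on $X$, then $\Mag(X)\le e^b$.
\end{lemma}

\begin{proof}
By definition, $\Mag(X)\le a$ if and only if $e^{-\norm{x-y}}-1/a$ is positive semidefinite on $X$. Products of positive semidefinite kernels are positive semidefinite, so the binomial theorem gives the first claim. For the second, the exponential series shows that $e^{-\lambda\norm{x-y}^p}-e^{-\lambda b^p}$ is positive semidefinite for $\lambda\ge0$. By Bernstein's theorem, $\exp(-u^{1/p})$ is a mixture of the functions $e^{-\lambda u}$.
\end{proof}

\begin{lemma}\label{L:boot}
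Let $A\ge1$ and suppose that $\Phi(\theta tK)\le A\Mag(tK)$ for all $t>0$. Then $\Phi(\frac{\theta}{6A}K)\le\Mag(K)$.
\end{lemma}

\begin{proof}
We may assume $K$ is not a point, so that $a=\Mag(K)>1$. Note that $\Phi(\lambda L)-1\le\lambda\Phi(L)$ for $0\le\lambda\le1$. If $a\ge2$, this gives $\Phi(\frac\theta{6A}K)\le1+a/6\le a$. If $a<2$, let $k=\lfloor1/(a-1)\rfloor$. Then $\Phi(\theta kK)\le Aa^k\le Ae$, so
\[
\Phi(\tfrac\theta{6A}K)-1\le\frac e{6k}\le\frac1{k+1}\le a-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $d=\dim K$. Translate $K$ so that a $d$-simplex of maximal volume in $K$ has vertices $0,v_1,\dots,v_d$. Maximality gives $K\subseteq\sum_i[-v_i,v_i]$. For $Q\subseteq\{1,\dots,d\}$ let $S_Q=\conv(0,v_i:i\in Q)\subseteq K$. By \eqref{E:HT} and the volume formula for zonotopes,
\[
\mu_m(K)\le2^mm!\sum_{|Q|=m}\mu_m(S_Q)\le(2n)^m\max_{|Q|=m}\mu_m(S_Q).
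\]
Let $B$ be the unit ball of the span of $S_Q$. Leinster's volume bound \cite[Theorem 3.5.6]{Lei}, the Blaschke--Santal\'o inequality, and the estimate $m!\,\omega_m^2\le(2\pi)^m$ give in turn
\[
\Mag(K)\ge\frac{\vol_m(S_Q)}{m!\vol_m(B)}\ge\frac{\mu_m(S_Q)}{m!\,\omega_m^2}\ge\frac{\mu_m(S_Q)}{(2\pi)^m}.
\]
Hence $4^{-m}\mu_m(K)\le(\pi n)^m\Mag(K)$, and so $\Phi(\frac1{2\pi n}K)\le2\Mag(K)$. Now apply Lemma \ref{L:boot}.

For the last claim, take the $n$-simplex $\Delta=\conv(e_1,\dots,e_{n+1})\subseteq\ell_1^{n+1}$. (The case $n=2$ is used in \cite{Pen} to show that magnitude is discontinuous.) On $\Delta$ the kernel $2-\norm{x-y}_1=2\sum_i\min(x_i,y_i)$ is positive semidefinite, so $\Mag(t\Delta)\le e^{2t}$. On the other hand $\Phi(\theta t\Delta)\ge1+\theta t(n+1)/2$. Let $t\to0$.
\end{proof}

From here through Section \ref{S:MMT} the norm is Euclidean, written $|\cdot|$, and $B(x,r)$ denotes a closed ball. Let $g$ be a standard Gaussian vector and let $w(A)=\E\sup_{x\in A}\langle g,x\rangle$. Recall that $V_1=\sqrt{2\pi}\,w$ on $\K^n$.

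By a \textbf{tree} we mean a finite rooted tree whose nodes are finite subsets of $\R^n$, with the following properties. The leaves are singletons. Every other node $S$ is the union of its $N(S)\ge2$ children, and carries a number $\eps(S)>0$ such that:
\begin{itemize}
\item distinct children of $S$ are at distance at least $\eps(S)$;
\item each child has diameter at most $\eps(S)/100$;
\item $\diam S\le10^4\eps(S)$.
\end{itemize}
The \textbf{size} of a tree is the minimum, over all branches from the root to a leaf, of $\sum\eps(S)\sqrt{\log N(S)}$, the sum being over the non-leaf nodes of the branch. Let $\tau(A)$ be the supremum of the sizes of trees whose root is a subset of $A$. Let $\gamma_2$ be Talagrand's chaining functional. The next fact is due to Talagrand; we indicate how to obtain it in this form.

\begin{prop}\label{P:tree}
For finite $T\subseteq\R^n$ we have $w(T)\le C\gamma_2(T)$ and $\gamma_2(T)\le C\tau(T)$.
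\end{prop}

\begin{proof}
The first inequality is the generic chaining bound. For the second we use the partitioning theorem \cite[Theorem 2.9.1]{Tal}, with separation parameter $800$. It concerns a nonnegative increasing functional $F$ on the subsets of $T$. Suppose that
\[
F\Bigl(\bigcup_{i\le N}A_i\Bigr)\ge c^*a2^{k/2}+\min_{i\le N}F(A_i)
\]
whenever $k\ge1$, $N=2^{2^k}$, the points $x_1,\dots,x_N\in T$ have mutual distances in $[a,1600a]$, and $\emptyset\ne A_i\subseteq T\cap B(x_i,a/400)$. The theorem then gives $\gamma_2(T)\le C(F(T)/c^*+\diam T)$.

The functional $\tau$ satisfies this hypothesis with $c^*=\frac12\sqrt{\log2}$: join trees in the sets $A_i$ under a new root with $\eps=a/2$. Two-point trees show that $\diam T\le C\tau(T)$.
\end{proof}

The heart of the proof is to turn a large tree into a signed measure of small energy. A tree carries a probability measure whose Fourier transform is small, on average, at high frequencies. We multiply the part coming from each branch by a radial polynomial, which trades this for smallness at low frequencies. The trade is in the spirit of the Beurling--Malliavin multiplier theorem. As in Nazarov's proof of the Bourgain--Milman inequality \cite{Naz}, the required analytic functions come from H\"ormander's theorem.

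\begin{lemma}\label{L:Hor}
Let $\varphi$ be subharmonic and $(10/\delta)$-Lipschitz on $\C$, with $\varphi(0)=0$, $\varphi(z)=\varphi(-z)=\varphi(\bar z)$, and $\varphi(z)=O(\log|z|)$ at infinity. Then there is an even real polynomial $P$ with $P(0)=1$ and
\[
\int_\C|P|^2e^{-\varphi}(1+|z|^2/\delta^2)^{-3}\,dA\le C\delta^2.
\]
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$. Fix a smooth compactly supported $\chi$ equal to $1$ near $0$, and let $f=\bar\partial\chi/z$. By \cite[Theorem 4.4.2]{Hor} there is $u$ with $\bar\partial u=f$ and
\[
\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\,dA\le\int|f|^2e^{-\varphi}\,dA\le C.
\]
Then $P=\chi-zu$ is entire, equals $1$ at $0$, and satisfies the estimate. The growth of $\varphi$ forces $P$ to be a polynomial. Finally, average $P(\pm z)$ and $\overline{P(\pm\bar z)}$.
\end{proof}

\begin{prop}\label{P:key}
There is an absolute constant $C_0$ with the following property. Let $r\ge1$, and let $L\in\K^n$ satisfy $\diam L\le2r$ and $\tau(L)\ge C_0r^{3/2}$. Let $X\subseteq\R^n$ be a nonempty finite $6r$-separated set such that
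\begin{equation}\label{E:sparse}
\sum_{x'\in X}e^{-|x-x'|/4}\le2\qquad\text{for all }x\in X.
\end{equation}
Then $\Mag(X+L+B(0,\eta))\ge c\,|X|e^r$ for every $\eta>0$.
\end{prop}

\begin{proof}
An absolute constant $\kappa\in(0,1]$ will be fixed in Step 2. Put
\[
t_0=\frac1{4\sqrt{8r}},\quad D=6+6r,\quad\delta=\frac{t_0}D,\quad b_0=\frac1{\kappa\delta},\quad V=9b_0,\quad H_*=10t_0V=\frac{90D}\kappa.
\]
Both $V$ and $r\sqrt{H_*}$ are at most $Cr^{3/2}/\kappa$.

\emph{Step 1: pruning and stopping.} Take a tree in $L$ of size at least $C_0r^{3/2}/2$, and write $H(S)=\log N(S)$. Working down from the root, call a non-leaf node $S$ \emph{active} if $H(S)\ge H_*$ and $H(S)\ge H(S')$ for all active ancestors $S'$. At each other non-leaf node keep only one child.

Along a branch, $\eps$ decreases by a factor of at least $100$ at each step. So the inactive nodes with no active ancestor contribute at most $4r\sqrt{H_*}$ to the sum defining the size. The run of inactive nodes following an active node contributes no more than that node does. If $C_0$ is large enough, the active nodes $S_1\supset S_2\supset\cdots$ of every remaining branch therefore satisfy $\sum_la_l\ge V$, where
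\[
\eps_l=\eps(S_l),\qquad H_l=H(S_l),\qquad a_l=\eps_l\sqrt{H_l}.
\]
Comparing volumes gives $N(S_1)\le(1+2\cdot10^4)^n\le e^{10n}$, and hence $n\ge54r$.

Let $R_l=V-\sum_{1\le j<l}a_j$, and let $J$ be the first index with $a_J\ge R_J/10$. It exists, since otherwise every $R_{l+1}$ would be positive. Call $S_J$ \emph{terminal}; this property depends only on $S_J$ and its ancestors. Set $b_l=a_l$ for $1\le l<J$, set $b_J=R_J$ and $R_0=10b_0$, and let $t_l=H_l/b_l$ for $1\le l\le J$. Then $R_l=\sum_{j=l}^Jb_j$, and
\begin{equation}\label{E:lac}
b_l\le R_l/10,\qquad t_{l+1}\ge10t_l\qquad(0\le l<J).
\end{equation}
Indeed, $t_1\ge H_*/V=10t_0$, and $t_{l+1}\ge\sqrt{H_{l+1}}/(10\eps_{l+1})\ge10\sqrt{H_l}/\eps_l=10t_l$ for $1\le l<J$. To the terminal node $S=S_J$ we attach the function
\[
\Psi_S(z)=\sum_{l=1}^{J-1}H_l\operatorname{Re}\frac z{z+it_l}+H_J\log\Bigl|1-\frac{iz}{t_J}\Bigr|,\qquad\operatorname{Im}z\ge0.
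\]
For $t\ge0$ we have $\Psi_S(t)=\sum_{l=1}^{J-1}H_lt^2/(t^2+t_l^2)+\frac12H_J\log(1+t^2/t_J^2)$. This is increasing in $t$, and $\Psi_S(2t)\le4\Psi_S(t)$.

\emph{Step 2: a random point.} Descend the pruned tree, choosing a uniformly random child at each active node, until a terminal node $S$ is reached. Fix one point in each child of $S$, and let $y_0,y_1,\dots$ be independent uniform choices among these points. With $q=10^{-5}$, put
\[
Y=(1-q)\sum_{j\ge0}q^jy_j\in\conv S\subseteq L.
\]
Reset $H_{J+j}=H_J$ and $\eps_{J+j}=q^j\eps_J$ for $j\ge0$. Then $Y$ results from an infinite sequence of choices, the $l$th being uniform among $e^{H_l}$ options.

Suppose that an independent copy $Y'$ first deviates at the $l$th choice. Then $|Y-Y'|\ge\eps_l/2$. For $l<J$ this holds because $Y$ and $Y'$ lie in the convex hulls of distinct children of $S_l$. For $l\ge J$ the distance is at least $(1-q-10^4q)\eps_l$.

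Fix $t>0$ and let $\Theta=\sum_{j\ge1}\min(H_j,t^2\eps_j^2)$. Then $\Theta\le\sum_{j<l}H_j+2t^2\eps_l^2$ for each $l$. Since every $H_j\ge1$, averaging over $Y'$ alone gives
\[
\E'e^{-t^2|Y-Y'|^2/2}\le\sum_{l\ge1}\exp\Bigl(-\sum_{j<l}H_j-\frac{t^2\eps_l^2}8\Bigr)\le e^{-\Theta/16}\sum_{l\ge1}e^{-(l-1)/2}\le3e^{-\Theta/16}.
\]
For $l<J$, the $l$th term of $\Psi_S(t)$ is at most the $l$th term of $\Theta$. With $v=t^2\eps_J^2/H_J$ we also have
\[
\log(1+t^2/t_J^2)\le\log(1+100v)\le C\sum_{j\ge0}\min(1,vq^{2j}).
\]
Thus $\Psi_S(t)\le C\Theta$, with $C$ independent of $\kappa$. We can therefore fix $\kappa$ so that
\begin{equation}\label{E:entropy}
\E'e^{-t^2|Y-Y'|^2/2}\le3e^{-4\kappa\Psi_S(t)}\qquad(t>0).
\end{equation}

\emph{Step 3: the polynomials.} For a terminal node $S$, define
\[
\varphi_S(z)=\kappa\Psi_S(z)-D\log|1-iz/t_0|\qquad(\operatorname{Im}z\ge0),
\]
and extend by $\varphi_S(\bar z)=\varphi_S(z)$. This function is harmonic off $\R$, and has Lipschitz constant at most $\kappa R_0=10/\delta$. It is subharmonic provided its upward normal derivative on $\R$ is nonnegative. At $u\ge0$, that derivative is $\kappa$ times
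\[
-\frac{b_0}{1+u^2/t_0^2}+\sum_{l=1}^{J-1}b_l\frac{1-u^2/t_l^2}{(1+u^2/t_l^2)^2}+\frac{b_J}{1+u^2/t_J^2}.
\]

Suppose first that $u<t_J$, and let $k\ge1$ be least with $u<t_k$. The terms with $l\ge k$ sum to at least $R_k/2$. This is clear if $k=J$. If $k<J$, the $k$th term is nonnegative, and by \eqref{E:lac} the later ones sum to at least $0.9R_{k+1}\ge0.81R_k$. Again by \eqref{E:lac}, the terms with $l<k$ have total absolute value at most
\[
\sum_{l=0}^{k-1}b_l\,100^{-(k-1-l)}\le\frac{R_k}9\sum_{j\ge0}90^{-j}<\frac{R_k}8.
\]
If $u\ge t_J$, the last term is at least $R_Jt_J^2/(2u^2)$, and the others have total absolute value at most $\sum_{l<J}b_lt_l^2/u^2\le R_Jt_J^2/(8u^2)$. Hence $\varphi_S$ is subharmonic. Let $P_S$ be the polynomial given by Lemma \ref{L:Hor}.

Let $U_t\subseteq\C$ be the $\delta$-neighborhood of $[0,2t]$ if $t<4t_0$, and of $[t_0,2t]$ if $t\ge4t_0$. If $0\le s\le2t$ and $|z-s|\le\delta$, then
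\[
e^{\varphi_S(z)}(1+|z|^2/\delta^2)^3\le CD^6e^{4\kappa\Psi_S(t)}(1+s^2/t_0^2)^{-3r}.
\]
Consequently
\begin{equation}\label{E:P}
\delta^{-2}\int_{U_t}|P_S(z)|^2e^{-4\kappa\Psi_S(t)}\,dA(z)\le CD^6\bigl(2^{-3r}+\mathbf 1_{t<4t_0}\bigr).
\end{equation}

\emph{Step 4: the energy.} Let $x$ be uniform in $X$ and independent of $(S,Y)$. Define
\[
G_z(\xi)=\E\bigl[P_S(z)e^{i\langle x+Y,\xi\rangle}\bigr],\qquad F(\xi)=G_{|\xi|/\sqrt{n+1}}(\xi).
\]
There are finitely many $P_S$, and each is an even real polynomial. So $F$ is the Fourier transform of a real distribution supported in $X+L$, and $F(0)=1$. Convolving with a smooth probability density supported in $B(0,\eta)$ gives a signed measure $\nu$ of mass one on $X+L+B(0,\eta)$ with $|\hat\nu|\le|F|$.

Let $Z$ be a standard normal variable independent of $g$. The vector $\xi=g/|Z|$ has characteristic function $e^{-|\cdot|}$, so $I(\nu)\le\E|F(\xi)|^2$. It remains to bound this by $Ce^{-r}/|X|$.

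Since $X$ is $6r$-separated and $|Y-Y'|\le2r$, for all $x,x'\in X$ we have
\[
\frac{t^2}2|x+Y-x'-Y'|^2\ge\frac{t^2}8|x-x'|^2+\frac{t^2}2|Y-Y'|^2\ge\frac{|x-x'|}4-\frac1{4t^2}+\frac{t^2}2|Y-Y'|^2.
\]
Expand $|G_z(tg)|^2$ using an independent copy $(x',S',Y')$ and integrate over $g$. Using $2|P_SP_{S'}|\le|P_S|^2+|P_{S'}|^2$ and symmetry, and then \eqref{E:sparse} and \eqref{E:entropy}, we obtain
\begin{equation}\label{E:Schur}
\E|G_z(tg)|^2\le\E\bigl[|P_S(z)|^2e^{-t^2|x+Y-x'-Y'|^2/2}\bigr]\le\frac{6e^{1/(4t^2)}}{|X|}\,\E\bigl[|P_S(z)|^2e^{-4\kappa\Psi_S(t)}\bigr].
\end{equation}

The event $\mathcal G=\{\frac14\le\frac{Z^2+|g|^2}{n+1}\le4\}$ has probability at least $1/2$. It is independent of $\xi$, because $\xi$ depends only on the direction of $(Z,g)$. Put $t=1/|Z|$ and $s=|\xi|/\sqrt{n+1}$. On $\mathcal G$ we have $t^2/4\le s^2+\frac1{n+1}\le4t^2$. Since $n\ge54r$ gives $\frac1{n+1}\le3t_0^2$, the disc of radius $\delta$ about $s$ lies in $U_t$. By the sub-mean value inequality in $z$,
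\[
|F(\xi)|^2\mathbf 1_{\mathcal G}\le\frac1{\pi\delta^2}\int_{U_t}|G_z(tg)|^2\,dA(z).
\]
Take expectations, first in $g$, and apply \eqref{E:Schur} and \eqref{E:P}:
\[
\E|F(\xi)|^2\le2\,\E\bigl[|F(\xi)|^2\mathbf 1_{\mathcal G}\bigr]\le\frac{CD^6}{|X|}\,\E\Bigl[e^{Z^2/4}\bigl(2^{-3r}+\mathbf 1_{Z^2>8r}\bigr)\Bigr]\le\frac{CD^6e^{-2r}}{|X|}.
\]
Since $D^6\le Ce^r$, this completes the proof.
\end{proof}

To finish, we bound $\Phi$ by a covering number and a local Gaussian width. Mourtada \cite{Mou} describes the Wills functional in terms of the same two quantities.

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Passing to the affine hull, we may assume that $0$ is interior to $K$. Let $W(u)=\sup_{x\in K}w(K\cap B(x,u))$. This function is bounded and nondecreasing. By convexity $W(u)/u$ is nonincreasing, so $W$ is continuous. Let $C_1$ be a large absolute constant, and let $r$ be the least number in $[1,\infty)$ with $W(r)\le C_1r^{3/2}$. Then
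\begin{equation}\label{E:W}
W(u)\le C_1u\sqrt r\qquad(u\ge r).
\end{equation}

Sudakov's inequality says that $w(A)\ge c\eps\sqrt{\log N}$ if $A$ contains $N$ points that are $\eps$-separated. By \eqref{E:W}, for $x\in K$ and $u\ge r$ the set $K\cap B(x,u)$ is therefore covered by at most $e^{C_2r}$ balls of radius $u/2$ centered in $K$, with $C_2$ absolute.

Let $X$ be a maximal $\Lambda r$-separated subset of $K$, where $\Lambda\ge6$. Iterating the covering down to radius $\Lambda r/4$ gives $|X\cap B(x,2^k\Lambda r)|\le e^{(k+2)C_2r}$ for $x\in X$. Hence
\[
\sum_{x'\in X\setminus\{x\}}e^{-|x-x'|/4}\le\sum_{k\ge1}\exp\bigl((k+2)C_2r-2^{k-3}\Lambda r\bigr)\le1
\]
if $\Lambda$ is a large enough absolute constant. Thus \eqref{E:sparse} holds.

We claim that $\Mag(3K)\ge c|X|e^r$. If $r=1$, the uniform measure on $X$ shows this. If $r>1$, then $W(r)=C_1r^{3/2}$. For $C_1$ large enough, Proposition \ref{P:tree} then provides a set $L=K\cap B(x,r)$ with $\tau(L)\ge C_0r^{3/2}$. Since $X+L+B(0,\eta)\subseteq3K$ for small $\eta$, Proposition \ref{P:key} proves the claim.

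As in \cite[Section 4]{M22}, the inequality $V_m\le V_1^m/m!$ of Chevet and McMullen (see \cite{McM}) gives, for any $A\in\K^n$,
\[
\Phi(A)\le\sum_m\frac{(Cw(A))^m}{m!^{3/2}}\le\exp\bigl(\tfrac32(Cw(A))^{2/3}\bigr).
\]
By \eqref{E:HT}, $\Phi$ is subadditive under finite covers by convex sets. Cover $K$ by the sets $K\cap B(x,\Lambda r)$, $x\in X$, and use \eqref{E:W}. For a small absolute $\theta>0$ we get
\[
\Phi(\theta K)\le|X|\exp\bigl(C(\theta C_1\Lambda)^{2/3}r\bigr)\le|X|e^r\le C\Mag(3K).
\]
This holds for every $K$, so Lemma \ref{L:boot} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:ball}}\label{S:ball}

We reduce to an extremal problem on the line. Similar reductions are made for maximal energy in \cite{HNW,CGP}, and for the Blaschke--Santal\'o inequality in \cite{BiKe}. Assume $n\ge2$, the case $n=1$ being trivial. Put $\alpha=(n+1)/2$ and
\[
\sigma(u)=\Bigl(\frac{u^2}{1+u^2}\Bigr)^\alpha,\qquad Q(\lambda)=\frac1{2\pi}\int_\R|\hat\lambda(u)|^2\frac{\sigma(u)}{u^2}\,du.
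\]
The Fourier transform of $e^{-|x|}$ is proportional to $(1+|\xi|^2)^{-\alpha}$. In polar coordinates this gives
\begin{equation}\label{E:polar}
I(\nu)=c_n\int_{S^{n-1}}Q(\nu_\theta)\,d\theta,
\end{equation}
where $\nu_\theta$ is the image of $\nu$ under $\langle\cdot,\theta\rangle$ and $d\theta$ is the uniform probability measure. Let $\En(\ell)$ be the infimum of $Q$ over signed measures of mass one on $[0,\ell]$. The main point is the following.

\begin{prop}\label{P:convex}
The function $\En$ is strictly convex on $[0,\infty)$. The infimum $\En(\ell)$ is attained by a measure symmetric about $\ell/2$.
\end{prop}

The proof uses Krein's continuous analogues of orthogonal polynomials (see \cite{Den}). Step 2 is a counterpart of the ladder relations for semiclassical weights.

\begin{proof}
Let $k$ be the function with $\hat k=1-\sigma$. It is even and continuous, $k(0)>0$, and $k(x)=O(|x|^{-3})$. The finite measure $\zeta=\delta_0-k\,dx$ has Fourier transform $\sigma$. Since $\sigma>0$ almost everywhere, the Fredholm alternative gives, for each $\ell>0$, a unique continuous solution of
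\[
f_\ell(x)=k(x)+\int_0^\ell k(x-y)f_\ell(y)\,dy.
\]
It is continuously differentiable in $\ell$. Put $p(\ell)=f_\ell(\ell)$. Differentiating the equation and using uniqueness gives Krein's identity $\partial_\ell f_\ell(x)=p(\ell)f_\ell(\ell-x)$.

Let $\beta=\delta_0+f_\ell\mathbf 1_{[0,\ell]}\,dx$, and let $\tilde\beta$ be its reflection about $\ell/2$. The mass $a(\ell)=\beta(\R)$ satisfies $a'=pa$ and $a(0+)=1$, so it is positive. By construction, $b=\zeta*\beta$ agrees with $\delta_0$ on $[0,\ell]$, and $b-\delta_0$ has a bounded density.

\emph{Step 1: the derivative of $\En$.} Let $\lambda_\ell=(\beta+\tilde\beta)/(2a(\ell))$. Let $U_\ell$ be its potential, that is, the continuous function with Fourier transform $\hat\lambda_\ell\,\sigma/u^2$. Then $-U_\ell''=\zeta*\lambda_\ell$ vanishes on $(0,\ell)$, so by symmetry $U_\ell$ is constant on $[0,\ell]$. It follows that
\begin{equation}\label{E:Pyth}
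Q(\lambda)=Q(\lambda_\ell)+Q(\lambda-\lambda_\ell)
\end{equation}
for every $\lambda$ of mass one on $[0,\ell]$. Thus $\lambda_\ell$ is the minimizer, and the constant is $\En(\ell)$.

The derivative of $U_\ell$ jumps by $-1/(2a(\ell))$ at $\ell$. For $\ell'>\ell$ we have $\int U_\ell\,d\lambda_{\ell'}=\int U_{\ell'}\,d\lambda_\ell=\En(\ell')$. Therefore, locally uniformly,
\[
\En(\ell)-\En(\ell')=\int_{(\ell,\ell']}\bigl(\En(\ell)-U_\ell\bigr)\,d\lambda_{\ell'}=\frac{\ell'-\ell}{4a(\ell)a(\ell')}+O\bigl((\ell'-\ell)^2\bigr).
\]
So $\En'=-1/(4a^2)$. Since also $\En(0)\ge\En(0+)$, it suffices to show that $p>0$. As $p$ is continuous and $p(0+)=k(0)>0$, we need only show that $p$ never vanishes.

\emph{Step 2: a factorization of $p$.} Multiplication by $x$ is a derivation for convolution, so
\[
x(\beta*b)=2(x\beta)*b-(xk)*\beta*\beta.
\]
Because $b=\delta_0$ on $[0,\ell]$, the densities of $x(\beta*b)$ and $(x\beta)*b$ both tend to $\ell p(\ell)$ as $x\uparrow\ell$. Hence $\ell p(\ell)=((xk)*\beta*\beta)(\ell)$. The identity $\sigma'=2\alpha\sigma/(u(1+u^2))$ says that $xk=\alpha\,\zeta*h$, where $h(x)=\operatorname{sign}(x)(1-e^{-|x|})$. Thus
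\begin{equation}\label{E:p}
\ell p(\ell)=\alpha\int h(\ell-x)\,d(\beta*b)(x).
\end{equation}

Write $b=b_-+b_+$, with $b_-$ concentrated on $(-\infty,0]$ and $b_+$ on $(\ell,\infty)$. Put
\[
u_0=\int e^{-x}\,d\beta,\quad u_1=\int e^{x-\ell}\,d\beta,\quad v_0=\int e^x\,db_-,\quad v_1=\int e^{\ell-x}\,db_+.
\]
Let $\check\beta$ be the reflection of $\beta$ about $0$. The measure $\check\beta*b=\zeta*\beta*\check\beta$ is even. Its part $\check\beta*b_-$ lives on $(-\infty,0]$ and has a unit atom at $0$. Its part $\check\beta*b_+$ lives on $(0,\infty)$. Testing against the even functions $1$ and $e^{-|x|}$ therefore gives
\[
\beta(\R)\bigl(b_-(\R)-b_+(\R)\bigr)=1=u_0v_0-u_1v_1.
\]
Since $\beta*b_-$ lives on $(-\infty,\ell]$ and $\beta*b_+$ on $(\ell,\infty)$, \eqref{E:p} becomes
\[
\ell p(\ell)=\alpha(1-u_1v_0+u_0v_1)=\alpha(u_0-u_1)(v_0+v_1).
\]

\emph{Step 3: neither factor vanishes.} For any nonzero finite signed measure $\lambda$,
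\begin{equation}\label{E:pos}
\iint e^{-|x-y|}\,d\lambda(x)\,d(\zeta*\lambda)(y)=\frac1\pi\int\frac{\sigma|\hat\lambda|^2}{1+u^2}\,du>0.
\end{equation}
If $u_0=u_1$, take $\lambda=\beta-\tilde\beta$. Then $e^{-|\cdot|}*\lambda$ vanishes outside $(0,\ell)$, while $\zeta*\lambda$ vanishes on $(0,\ell)$. This contradicts \eqref{E:pos}. If $v_0+v_1=0$, take $\lambda=\beta+\tilde\beta$. On $[0,\ell]$ we have $e^{-|\cdot|}*\zeta*\lambda=(v_0+v_1)(e^{-x}+e^{x-\ell})=0$, which again contradicts \eqref{E:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ball}]
Assume $K$ is not a point. Let $K_\theta=\{\langle x,\theta\rangle:x\in K\}$, and let $\ell(\theta)$ be its length. The mean $\ell$ of $\ell(\theta)$ is the diameter of $B$. By \eqref{E:polar} and Jensen's inequality,
\begin{equation}\label{E:Jensen}
\frac1{\Mag(K)}\ge c_n\int\En(\ell(\theta))\,d\theta\ge c_n\En(\ell).
\end{equation}

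For $0<\ell'<\ell$, center and mollify $\lambda_{\ell'}$. This gives a smooth even density $\lambda$ of mass one supported in $[-\ell/2,\ell/2]$, with $Q(\lambda)\le\En(\ell')$. The function $\hat\lambda\bigl((\sum_j\xi_j^2)^{1/2}\bigr)$ is entire on $\C^n$, is $O(e^{\ell|\operatorname{Im}\xi|/2})$, and decays rapidly on $\R^n$. By the Paley--Wiener--Schwartz theorem it is the Fourier transform of a smooth density $\nu$ on $B(0,\ell/2)$, and $\nu_\theta=\lambda$ for all $\theta$. Letting $\ell'\to\ell$ gives $1/\Mag(B)\le c_n\En(\ell)$, which proves the inequality.

Suppose equality holds. Strict convexity in \eqref{E:Jensen} forces $\ell(\theta)\equiv\ell$. Let $\nu^j$ be a minimizing sequence for $I$ on $K$, and let $\lambda^\theta$ be the minimizer of $Q$ on $K_\theta$. By \eqref{E:polar} and \eqref{E:Pyth}, along a subsequence $Q(\nu^j_\theta-\lambda^\theta)\to0$ for almost every $\theta$.

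Choose $\psi\in C_c^\infty(\R)$ that equals $x$ on an interval containing every $K_\theta$, and whose moments of order at most $n$ vanish. Then $\int|\hat\psi|^2u^2/\sigma\,du<\infty$, so the Cauchy--Schwarz inequality gives $\int x\,d\nu^j_\theta\to\int x\,d\lambda^\theta$. The left side is linear in $\theta$, and the right side is the midpoint of $K_\theta$. So that midpoint equals $\langle z,\theta\rangle$ for some $z\in\R^n$, and $K=B(z,\ell/2)$.
\end{proof}

\section{Application: maximal energy}\label{S:energy}

\begin{proof}[Proof of Corollary \ref{T:energy}]
Let $\nu$ have mass one on $K$, and let $G_\theta$ be the distribution function of $\nu_\theta$. Then
\[
\iint|s-s'|\,d\nu_\theta\,d\nu_\theta=2\int G_\theta(1-G_\theta)\,ds=\frac{\ell(\theta)}2-2\int_{K_\theta}\bigl(G_\theta-\tfrac12\bigr)^2ds.
\]
Integrating against the rotation-invariant measure $\rho$ on $S^{n-1}$ gives $M(K)\le\mu_1(K)/4=V_1(K)/2$. The kernel $M(K)-|x-y|$ is positive semidefinite on $K$. So Lemma \ref{L:psd} and Theorem \ref{T:main} give
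\[
1+ctV_1(K)\le\Mag(tK)\le e^{tM(K)},
\]
and the lower bound follows as $t\to0$.

Ellipsoids satisfy $M=V_1/2$ by \cite[Theorem 2.1]{CGP}. Conversely, suppose $M(K)=V_1(K)/2$. Along some maximizing sequence, $G_\theta\to\frac12$ in $L_2(K_\theta)$ for almost every $\theta$. The moments of $\nu_\theta$ then converge to those of the uniform measure on the endpoints of $K_\theta$. The first moments show that the midpoint of $K_\theta$ is linear in $\theta$, so after a translation $K=-K$. The second moments show that the square of the support function of $K$ is a quadratic form. Hence $K$ is an ellipsoid.
\end{proof}

\section{Application: the majorizing measure theorem}\label{S:MMT}

Meckes \cite[Section 4]{M22} deduced Sudakov's inequality from \eqref{E:Meckes} using positive measures, and suggested that signed measures might give stronger lower bounds on $V_1$. Proposition \ref{P:key} shows that they give the optimal one, Talagrand's theorem \cite{Tal87}. The argument relies on his deterministic partitioning theorem, but uses neither Sudakov's inequality nor Gaussian concentration. A different recent proof is given in \cite{Zad}.

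\begin{cor}[Talagrand]
For every nonempty finite $T\subseteq\ell_2^n$, $\gamma_2(T)\le Cw(T)$.
\end{cor}

\begin{proof}
Assume $|T|\ge2$. Fix an absolute $r\ge1$ such that $ce^r\ge2$ in Proposition \ref{P:key}, and scale $T$ so that $\tau(T)=C_0r^{3/2}$. By Proposition \ref{P:tree} it suffices to show that $w(T)\ge c$. This is clear if $\diam T>2r$. Otherwise, apply Proposition \ref{P:key} with $L=\conv T$ and $X=\{0\}$. Together with \eqref{E:Meckes} it gives $V_1(L+B(0,\eta))\ge2\log2$. Let $\eta\to0$.
\end{proof}

\section{Counterexamples in $\ell_p$}\label{S:lp}

Fix $1\le p<2$, and let $M_p(K)$ be the supremum of $\iint\norm{x-y}^p\,d\nu\,d\nu$ over signed measures of mass one on $K$. By Lemma \ref{L:psd}, $\Mag(K)\le\exp(M_p(K)^{1/p})$.

Write $|s|^p=\int(1-\cos su)\,d\Pi(u)$, where $d\Pi=c_p|u|^{-1-p}\,du$. For a function $h$ on $[-1,1]$, let $\norm{h}_*$ be the infimum of $\norm{a}_{L_2(\Pi)}$ over all real $a$ such that $h(s)=\int(1-\cos su)a(u)\,d\Pi(u)$ on $[-1,1]$. Let $\mathcal P$ be the set of even real polynomials vanishing at $0$. For $f\in\mathcal P$ put $d(f)=\norm{\,|s|^p-f}_*^2$.

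\begin{lemma}\label{L:poly}
The function $d$ is finite on $\mathcal P$ and has infimum $0$. If $f\in\mathcal P$ and $\lambda$ is a signed measure of mass one on $[-1,1]$, then
\[
\iint|s-s'|^p\,d\lambda\,d\lambda\le2\int f\,d\lambda+d(f).
\]
\end{lemma}

\begin{proof}
Let $h\in C^2[-1,1]$ be even with $h(0)=0$, and extend it to an even compactly supported $C^2$ function of comparable norm. Fourier inversion gives $\norm{h}_*^2\le C_p\int|\hat h|^2|u|^{1+p}\,du\le C_p'\norm{h}_{C^2}^2$.

Now split the integral representing $|s|^p$ at $|u|=U$. The outer part has squared norm at most $\Pi(|u|>U)$, which tends to $0$ as $U\to\infty$. The inner part is smooth, so it is a $C^2$ limit of elements of $\mathcal P$. This proves the first assertion.

For the second, let $a$ represent $|s|^p-f$ and put $v=1-\operatorname{Re}\hat\lambda$. The double integral equals
\[
\int(1-|\hat\lambda|^2)\,d\Pi\le\int(2v-v^2)\,d\Pi=2\int f\,d\lambda+\int(2av-v^2)\,d\Pi\le2\int f\,d\lambda+\int a^2\,d\Pi.\qedhere
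\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lp}]
Given $\eps>0$, choose $f\in\mathcal P$ with $d(f)\le\eps$, and an integer $k\ge\max(1,\deg f)$. Let $\xi_t\in\{0,1\}^n$ have independent coordinates of mean $t$. Then $\E f(\langle x,\xi_t\rangle)$ is a polynomial in $t$ of degree at most $k$. It vanishes at $t=0$ and has derivative $\sum_if(x_i)$ there. By Lagrange interpolation there are numbers $\beta_1,\dots,\beta_k$, independent of $n$, such that
\begin{equation}\label{E:interp}
\sum_{i=1}^nf(x_i)=\sum_{j=1}^k\beta_j\,\E f(\langle x,\xi_{j/k}\rangle)\qquad(x\in\R^n).
\end{equation}

Give $\R^n$ the norm defined by
\[
\norm{x}^p=\sum_{i=1}^n|x_i|^p+\sum_{j=1}^k\E|\langle x,\xi_{j/k}\rangle|^p.
\]
This makes it a subspace of some $\ell_p^N$. Let $L=\{x:\sum_i|x_i|\le1\}$. Each linear form appearing in the norm maps $L$ into $[-1,1]$. Apply Lemma \ref{L:poly} with $f$ to the forms $x_i$, and with $-\beta_jf$ to the forms $\langle x,\xi_{j/k}\rangle$. By \eqref{E:interp} the integrals cancel, leaving
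\[
M_p(L)\le\eps n+\sum_{j=1}^kd(-\beta_jf)\le2\eps n
\]
for large $n$.

On the other hand, $\mu_1(L)\ge c_p'n^{1/p}$. For $p=1$ this is immediate from \eqref{E:HT}. For $p>1$, the norm of $\ell_p^N$ is a constant multiple of $\E|\langle\cdot,\theta\rangle|$, where $\theta$ has independent standard symmetric $p$-stable coordinates. Apply \eqref{E:HT}, and use Jensen's inequality to remove the last $N-n$ coordinates of $\theta$. This bounds $\mu_1(L)$ below by a constant multiple of $\E\max_{i\le n}|\theta_i|$, which has order $n^{1/p}$.

Thus $\mu_1/M_p^{1/p}$ is unbounded. After rescaling, there are symmetric compact convex sets $L_j\subseteq\ell_p^{N_j}$ with $M_p(L_j)\le2^{-j}$ and $\mu_1(L_j)\ge j$. Two-point measures show that $(\diam L_j)^p\le2M_p(L_j)$, so $K=\prod_{j\ge1}L_j$ is a compact subset of $\ell_p$. Finally, $M_p(K)\le\sum_jM_p(L_j)\le1$. Hence $\Mag(K)\le e$, while $\mu_1(K)=\infty$.
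\end{proof}

\end{document}
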